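# A short proof of the big denominators theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolovitch's big denominators theorem says that a nonlinear analytic system $SF=\pi T(F)$ has an analytic solution when inverting $S$ gains as many derivatives as $T$ loses. It implies that the corresponding formal normal forms hold in the analytic category. We derive the theorem from an elementary lemma on sequences of nonnegative numbers. The proof uses no linearization, no auxiliary differential equation, no Banach space, and no implicit function or fixed point theorem. It also does not use the original regularity hypothesis. A few more lines give the Gevrey version in a more general form.

## 1. The theorem

### Notation

We work with power series in $x=(x_1,\dots,x_n)$ over $\mathbb K=\mathbb R$ or $\mathbb C$. For a series or tuple of series $f$, let $f^{(k)}$ be its homogeneous part of degree $k$, and let $\operatorname{ord}f$ be its order at $0$. The norm $\|\cdot\|$ of a polynomial is the sum of the moduli of its coefficients. For a tuple we take the maximum over the components. Put
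$$\widehat f(t)=\sum_k\|f^{(k)}\|\,t^k .$$
We write $[t^k]$ for the coefficient of $t^k$, and $\prec$ for coefficientwise $\le$.

Fix integers $q,m_1,\dots,m_r\ge0$. Let $\mathcal V$ be the space of $s$-tuples of analytic germs of order $>q$. Let $\mathcal F$ be the space of tuples $F=(F_1,\dots,F_r)$ of analytic germs with $\operatorname{ord}F_j>m_j$. For $i\ge1$ put
$$F^{[i]}=\big(F_1^{(m_1+i)},\dots,F_r^{(m_r+i)}\big),\qquad F^{<i}=F^{[1]}+\dots+F^{[i-1]}.$$
Let $\nu(F)$ be the least $i$ with $F^{[i]}\ne0$, with $\nu(0)=\infty$. The homogeneous pieces of the two spaces are denoted by $\mathcal V^{(q+i)}$ and $\mathcal F^{[i]}$.

Let $\partial F=(\partial^\alpha F_j)_{1\le j\le r,\ |\alpha|\le m_j}$. All its entries vanish at $0$. Given a convergent $\mathbb K^s$-valued power series $W(x,u)$, where $u=(u_{j,\alpha})$, define
$$T(F)=W(x,\partial F).$$

**Theorem 1.** *Let $S:\mathcal F\to\mathbb K[[x]]^s$ and $\pi:\mathcal V\to\mathbb K[[x]]^s$ be linear. Assume:*

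**(H1)** *$\operatorname{ord}T(0)>q$, and $\operatorname{ord}\big(T(F)-T(F')\big)>\nu(F-F')+q$ for all $F\ne F'$ in $\mathcal F$.*

**(H2)** *$\operatorname{ord}SF\ge\nu(F)+q$ for $F\in\mathcal F$, and $\operatorname{ord}\pi G\ge\operatorname{ord}G$ for $G\in\mathcal V$.*

**(H3)** *(Big denominators.) There is $C>0$ such that, for every $i\ge1$ and $G\in\mathcal V^{(q+i)}$, the equation $SU=\pi G$ has a solution $U\in\mathcal F^{[i]}$ with*
$$\|U_j\|\le C\,i^{-m_j}\|G\|\qquad(1\le j\le r).$$

*Then $SF=\pi T(F)$ has an analytic solution $F\in\mathcal F$.*

Theorem 1 contains both main theorems of Stolovitch [1]: Theorem 3.6 on nonlinear PDEs and Theorem 2.13 on normal forms. Section 4 states them and checks the hypotheses.

### Previous work

The only proof I know is the original one [1, §4]. It additionally assumes that $T$ is *regular*, meaning that
$$\operatorname{ord}\frac{\partial W}{\partial u_{j,\alpha}}(x,\partial F)\ \ge\ |\alpha|+q+1-m_j \tag{1}$$
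for all $j,\alpha$ and all formal $F$ with the vanishing orders required in $\mathcal F$. After constructing a formal solution, that proof proceeds in four stages.

1. It splits off a high jet of the solution and expands $W$ to second order around it, controlling the linear terms by (1).
2. It builds a majorizing system of singular nonlinear ordinary differential equations.
3. It proves by induction that the solution of this system dominates the formal solution.
4. It rescales the system and solves it by the implicit function theorem in weighted Banach spaces.

The method comes from Malgrange's work on ordinary differential equations [2]. For a single ordinary differential equation, Gontsov and Goryuchkina [3] replaced the Banach space step by a scalar majorant equation and the ordinary implicit function theorem. They kept the preliminary expansion around a high jet.

Lamel and Stolovitch [4] quote the big denominators theorem from [1] and apply it in CR geometry. Olver, Sabzevari and Valiquette [5] prove a different convergence theorem for normal forms, based on involutivity and the Cartan–Kähler theorem.

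### What is new

The four stages above are replaced by a direct majorization of $W$ and by Lemma 2. That lemma rests on one inequality between integers. The whole proof is in Sections 2 and 3, and it uses only basic properties of power series.

Section 5 gives two by-products. The Gevrey theorem [1, Theorem 5.2], which has a separate and longer argument in [1], follows from the same lemma. It extends to unequal $m_j$ and to any nondecreasing loss. We also show that regularity follows from (H1), so it never has to be checked.

The method of majorants is Cauchy's. Bounding all derivatives of the unknown by a single scalar series is also done in [3]. Dividing out the losses by an auxiliary sequence, as in Section 5, is an idea that goes back to Siegel [6].

## 2. A lemma on sequences

**Lemma 2.** *Let $w(t,y)$ be a convergent power series with nonnegative coefficients, let $q\ge0$ be an integer, and put $h=q+1$. Let $a_1,a_2,\ldots\ge0$ and $A_i(t)=a_1t+\dots+a_it^i$. Suppose that*
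$$a_i\le[t^{q+i}]\,w\big(t,A_{i-1}(t)\big)\qquad\text{for all }i>h. \tag{2}$$
*Then $\sum a_it^i$ has a positive radius of convergence.*

*Proof.* Put $e(k)=\max(k-h,0)$, and let $i>h$. The right side of (2) is a finite linear combination, with nonnegative coefficients, of products $a_{k_1}\cdots a_{k_l}$ in which $l\ge0$ and
$$1\le k_1,\dots,k_l\le i-1,\qquad k_1+\dots+k_l\le q+i .$$
For every such product,
$$e(k_1)+\dots+e(k_l)\le i-1-h=e(i)-1. \tag{3}$$
Indeed, if at most one of $k_1,\dots,k_l$ exceeds $h$, the left side is at most $e(i-1)=i-1-h$. If at least two exceed $h$, it is at most $q+i-2h=i-1-h$.

Choose successively $\delta>0$, $\rho\in(0,\delta]$ and $\varepsilon\in(0,1]$ such that
$$w(\delta,\delta)<\infty,\qquad A_h(\rho)\le\delta/2,\qquad \varepsilon\rho^{-q}w(\delta,\delta)\le\delta/2 .$$
Put $b_k=\varepsilon^{e(k)}a_k$ and $B_i(t)=b_1t+\dots+b_it^i$, so that $B_h=A_h$. By (3), each product above satisfies
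$$\varepsilon^{e(i)}a_{k_1}\cdots a_{k_l}\le\varepsilon\, b_{k_1}\cdots b_{k_l}.$$
Hence, for $h<i\le N$, inequality (2) gives
$$b_i\le\varepsilon\,[t^{q+i}]\,w\big(t,B_{i-1}(t)\big)\le\varepsilon\,[t^{q+i}]\,w\big(t,B_{N-1}(t)\big).$$
Multiply by $\rho^i$ and sum over $h<i\le N$:
$$B_N(\rho)\le A_h(\rho)+\varepsilon\rho^{-q}\,w\big(\rho,B_{N-1}(\rho)\big).$$
Thus $B_{N-1}(\rho)\le\delta$ implies $B_N(\rho)\le\delta$. Since $B_h(\rho)\le\delta$, this bound holds for all $N$. Therefore $a_i\le\delta(\varepsilon\rho)^{-i}$ for all $i$. ∎

The truncation $A_{i-1}$ in (2) is essential. The usual majorant method would discard it and try to solve $t^qA=w(t,A)$. That equation may have no solution with nonnegative coefficients, for example when $q=1$ and $w=t^2+y^2$. In [1, 2, 3] the equation is first transformed to avoid this difficulty. Here the two cases in (3) do the work of the linear and quadratic terms in that transformation.

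## 3. Proof of Theorem 1

**Step 1: the recursion.** Start from $F^{<1}=0$. Given $F^{<i}$, put
$$G_i=T(F^{<i})^{(q+i)},$$
and let $F^{[i]}$ be a solution of $SF^{[i]}=\pi G_i$ provided by (H3). This defines a formal tuple $F=\sum_{i\ge1}F^{[i]}$. Put
$$a_i=\max_j\,(m_j+i)^{m_j}\,\big\|F_j^{(m_j+i)}\big\|,\qquad A_i(t)=a_1t+\dots+a_it^i.$$
Since $m_j+i\le(m_j+1)i$, hypothesis (H3) gives
$$a_i\le C'\|G_i\|,\qquad C'=C\max_j\,(m_j+1)^{m_j}. \tag{4}$$

**Step 2: convergence.** A partial derivative multiplies the norm of a homogeneous polynomial by at most its degree. So for $|\alpha|\le m_j$, the polynomial $\partial^\alpha F_j^{(m_j+k)}$ has norm at most $a_k$. It is homogeneous of degree $k+m_j-|\alpha|$. Hence
$$\widehat{\partial^\alpha F^{<i}_j}\prec t^{m_j-|\alpha|}A_{i-1}(t). \tag{5}$$

Let $\overline W$ be the scalar series obtained from $W$ by replacing each coefficient by its maximum norm. Put
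$$w(t,y)=C'\,\overline W\Big(t,\dots,t,\ \big(t^{m_j-|\alpha|}y\big)_{j,\alpha}\Big).$$
This is a convergent series with nonnegative coefficients.

For scalar series we have $\widehat{f+g}\prec\widehat f+\widehat g$ and $\widehat{fg}\prec\widehat f\,\widehat g$. Applying these rules and (5) to each monomial of $W$ gives
$$C'\,\widehat{T(F^{<i})}\prec w\big(t,A_{i-1}(t)\big).$$
Take the coefficient of $t^{q+i}$ and use (4). The result is (2). By Lemma 2, the $a_i$ grow at most geometrically, so $F$ is analytic.

**Step 3: the equation.** By (H1), $T(F)\in\mathcal V$. Since $\nu(F-F^{<i})\ge i$, (H1) also gives $T(F)^{(q+i)}=G_i$. For every $N$, linearity gives
$$SF-\pi T(F)=S\big(F-F^{<N}\big)-\pi\big(T(F)-G_1-\dots-G_{N-1}\big).$$
By (H2), the right side has order at least $q+N$. As $N$ is arbitrary, $SF=\pi T(F)$. ∎

## 4. The two original statements

### Nonlinear PDEs

The following is [1, Theorem 3.6] with the regularity hypothesis deleted.

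**Corollary 3.** *Let $T$ satisfy* (H1). *Let $S:\mathcal F\to\mathbb K\{x\}^s$ be linear with $\operatorname{ord}SF\ge\nu(F)+q$, and let $\pi$ be a linear projection of $\mathbb K\{x\}^s$ onto the image of $S$. Suppose that $S$ has a right inverse $S^{-1}$ on its image such that, for some $C>0$, the map $K=S^{-1}\pi$ satisfies*
$$\frac{d^{m_j}}{dt^{m_j}}\Big(t^q\,\widehat{(KG)_j}\Big)\prec C\,\widehat G\qquad(G\in\mathcal V,\ 1\le j\le r).$$
*Then $SF=\pi T(F)$ has an analytic solution $F\in\mathcal F$.*

*Proof.* Compare the coefficients of $t^{q+i}$. Since $(q+i+1)\cdots(q+i+m_j)\ge i^{m_j}$, we obtain
$$\big\|(KG)_j^{(m_j+i)}\big\|\le C\,i^{-m_j}\,\big\|G^{(q+i)}\big\|\qquad(i\ge1). \tag{6}$$
In particular, $K$ maps $\mathcal V^{(q+i)}$ into $\mathcal F^{[i]}$, and (H3) holds with $U=KG$. Inequality (6) also gives $\nu(KG)+q\ge\operatorname{ord}G$. Therefore $\operatorname{ord}\pi G=\operatorname{ord}SKG\ge\operatorname{ord}G$, and (H2) holds. ∎

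### Normal forms

Let $P$ be an $s$-tuple of homogeneous polynomials of degree $q$, and let a pseudo-group $\mathrm{id}+\mathcal F$ act on $P+\mathcal V$. In the terminology of [1, §2 and §3.3], the action is *analytic differential* and *filtering* if, for each $R\in\mathcal V$,
$$(\mathrm{id}+F)_*(P+R)=P+R+SF+W_R(x,\partial F),$$
where:

- $S$ is linear, depends only on $P$, and acts degree by degree, sending $\mathcal F^{[i]}$ into $\mathcal V^{(q+i)}$;
- $W_R$ is analytic at the origin, $W_R(x,0)=0$, and $F\mapsto W_R(x,\partial F)$ satisfies the second condition in (H1).

A formal normal form is a choice of complements
$$\mathcal V^{(q+i)}=S\mathcal F^{[i]}\oplus\mathcal N_i\qquad(i\ge1).$$
Let $\pi:\mathcal V\to\mathbb K[[x]]^s$ act in degree $q+i$ as the projection onto $S\mathcal F^{[i]}$ along $\mathcal N_i$. The estimate assumed in [1, Theorem 2.13] is then (H3). The following is that theorem, again with regularity deleted.

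**Corollary 4.** *If* (H3) *holds, then for every $R\in\mathcal V$ there is an analytic $F\in\mathcal F$ such that, for all $i\ge1$, the part of degree $q+i$ of $(\mathrm{id}+F)_*(P+R)$ lies in $\mathcal N_i$.*

*Proof.* Put $T(F)=-R-W_R(x,\partial F)$. Hypotheses (H1) and (H2) hold by the definitions above. For the solution $F$ given by Theorem 1,
$$(\mathrm{id}+F)_*(P+R)-P=SF-T(F)=\pi T(F)-T(F).$$
The part of degree $q+i$ of the last expression lies in $\mathcal N_i$. ∎

## 5. Two complements

Neither result in this section is used above.

### Smaller denominators

By (H1) and (H2), the maps $S$, $\pi$ and $T$ extend to formal series by continuity in the $x$-adic topology, with the same order estimates. So it makes sense to speak of formal solutions.

**Theorem 5.** *Let $1\le\mu_1\le\mu_2\le\cdots$. Assume* (H1), (H2), *and* (H3) *with $C$ replaced by $C\mu_i$. Then $SF=\pi T(F)$ has a formal solution such that, for some $c>0$,*
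$$\|F^{[i]}\|\le c^{\,i}\,\mu_1\cdots\mu_i\qquad(i\ge1).$$

*Proof.* Steps 1 and 3 produce a formal solution. Step 2 gives (2) with an extra factor $\mu_i$ on the right.

Keep $h$ and $e$ from Lemma 2. Put $M_0=1$ and $M_d=\mu_{h+1}\cdots\mu_{h+d}$. This sequence is nondecreasing and satisfies $M_dM_{d'}\le M_{d+d'}$. So for $i>h$ and every product occurring in (2), inequality (3) gives
$$\mu_i\,M_{e(k_1)}\cdots M_{e(k_l)}\le\mu_i\,M_{e(i)-1}=M_{e(i)}.$$
Hence the numbers $a_k/M_{e(k)}$ satisfy (2) without the extra factor. By Lemma 2 they grow at most geometrically. Finally, $M_{e(i)}\le\mu_1\cdots\mu_i$. ∎

For $\mu_i=i^\sigma$ with $\sigma>0$, the solution is $\sigma$-Gevrey. This contains [1, Theorem 5.2]. That theorem assumes $m_1=\dots=m_r$, regularity, and (6) with $Ci^\sigma$ in place of $C$. The proof of Corollary 3 turns this estimate into the hypotheses of Theorem 5.

The bound is optimal for every sequence $(\mu_i)$. Take $n=r=s=1$, $m_1=q=0$, $\pi=\mathrm{id}$, $S\big(\sum f_ix^i\big)=\sum f_ix^i/\mu_i$ and $T(F)=x+xF$. The unique formal solution is $\sum_{i\ge1}\mu_1\cdots\mu_i\,x^i$.

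### Regularity is automatic

**Proposition 6.** *Hypothesis* (H1) *implies* (1).

*Proof.* Condition (1) involves only a finite jet of $F$, so we may assume that $F$ is polynomial. Fix $j$ and put $c_\alpha=(\partial W/\partial u_{j,\alpha})(x,\partial F)$.

Let $\varphi$ be a homogeneous polynomial of degree $D>m_j$. Apply (H1) to $F$ and to the tuple obtained by adding $\tau\varphi$ to $F_j$. Differentiating each Taylor coefficient at $\tau=0$ gives
$$\operatorname{ord}\sum_{|\alpha|\le m_j}c_\alpha\,\partial^\alpha\varphi>D-m_j+q .$$
Thus, for every integer $d\le q-m_j$, the operator
$$L_d=\sum_{|\alpha|\le m_j}c_\alpha^{(|\alpha|+d)}\,\partial^\alpha$$
annihilates all polynomials of order $>m_j$. Here parts of negative degree are zero.

At any point $x_0\ne0$, such polynomials realize every $m_j$-jet: take multiples of $\ell^{m_j+1}$, where $\ell$ is a linear form with $\ell(x_0)\ne0$. So the coefficients of $L_d$ vanish away from $0$, and hence identically. This says that $c_\alpha^{(k)}=0$ for $k\le|\alpha|+q-m_j$, which is (1). ∎

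## References

[1] L. Stolovitch, *Big denominators and analytic normal forms*, with an appendix by M. Zhitomirskii, J. Reine Angew. Math. 710 (2016), 205–249; arXiv:1401.1611. Numbering follows the arXiv text.

[2] B. Malgrange, *Sur le théorème de Maillet*, Asymptotic Anal. 2 (1989), 1–4.

[3] R. R. Gontsov and I. V. Goryuchkina, *An analytic proof of the Malgrange–Sibuya theorem on the convergence of formal solutions of an ODE*, arXiv:1311.6416.

[4] B. Lamel and L. Stolovitch, *Convergence of the Chern–Moser–Beloshapka normal forms*, arXiv:1705.04067.

[5] P. J. Olver, M. Sabzevari and F. Valiquette, *Convergence of normal form power series for infinite-dimensional Lie pseudo-group actions*, arXiv:2506.08869.

[6] C. L. Siegel, *Iteration of analytic functions*, Ann. of Math. 43 (1942), 607–612.
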